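# Two-loop QCD corrections to the symmetry-restoring counterterms of SMEFT four-fermion operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Breitenlohner–Maison–'t Hooft–Veltman (BMHV) scheme, gauge invariance must be restored at each order by finite counterterms. For the SMEFT these are known at one loop. We compute them at two loops, through order $\alpha_s$, for single insertions of all semileptonic dimension-6 four-fermion operators. The calculation covers vector, scalar and tensor operators, with arbitrary external electroweak, Higgs and gluon fields. We reduce the symmetry-breaking part of the two-loop diagrams to elementary one-dimensional integrals and obtain every coefficient analytically. The result includes a correction proportional to $C_A$ to the Chern–Simons-type counterterm that couples lepton currents to gluons. It also gives the leading-colour electroweak counterterms of four-quark operators.

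## 1 Introduction

Predictions in the Standard Model Effective Field Theory (SMEFT) are moving beyond one loop, and the two-loop running at dimension six has been computed [1]. The theory is chiral, so these calculations need a prescription for $\gamma_5$. The BMHV scheme [2] is consistent to all orders, but it breaks gauge invariance. Finite local counterterms repair the breaking.

Ferrando Solera, Jäger and Vale Silva determined the one-loop counterterms for the four-fermion operators [3]. Fuentes-Martín, Moreno-Sánchez and Thomsen obtained them for the full dimension-6 SMEFT in the background-field gauge [4]. One-loop results for renormalizable theories are found in Refs. [5, 6], and for the Standard Model in Ref. [7].

Beyond one loop, gauge-restoring counterterms have been computed for an Abelian model, up to four loops [8–10], and for an $SU(2)$ model at two loops [11]. The two-loop work on the low-energy EFT [12] restores global chiral symmetry in a theory with a vector-like gauge group. We know of no two-loop gauge-restoring counterterms for SMEFT operators.

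Here we compute them for all leptonic and semileptonic four-fermion operators, in the approximation that the only virtual bosons are gluons. They are needed for two-loop QCD amplitudes of these operators in the BMHV scheme. The result is Eq. (3.13), with the coefficients of Tab. 3. We do not compute the exchange of virtual electroweak or Higgs bosons. For four-quark operators we obtain only the part described in Sec. 3.4.

Our strategy combines several known ideas. As in Bonneau's method [13], the breaking is an evanescent factor multiplying an ultraviolet pole. We compare each diagram with one built from gauge-covariant propagators, in the spirit of the Adler–Bardeen argument [14]. The field that measures their difference plays the role of the derivative of the spurion of Ref. [6]. The propagators are expanded at short distance, as in Ref. [15]. What makes the calculation short is that nearly all coefficients can be read off from constant backgrounds.

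Sec. 2 sets up the scheme and derives the two-loop formula. Sec. 3 evaluates it and discusses the checks. The appendices prove locality, list the candidate counterterms and work through one example.

## 2 Formalism

### 2.1 Operators and renormalization scheme

Let $\psi_L=q$ and $\psi_R=(u,d)$. With the lepton bilinears treated as sources, the quark Lagrangian is

$$
\mathcal L=\sum_{\chi=L,R}\bar\psi_\chi\gamma^\mu(i\partial_\mu+\mathcal A_{\chi\mu})\psi_\chi+\big[\bar\psi_L(M+\sigma^{\mu\nu}\mathcal T_{\mu\nu})\psi_R+{\rm h.c.}\big].\tag{2.1}
$$

Here $\mathcal A_\chi=A_\chi+G$, and $G=g_3G^aT^a$ is the background gluon. The colourless matrix $A_\chi$ is the electroweak gauge field plus a source $V_\chi$. In the Warsaw basis [16],

$$
V_L^\mu=C^{(1)}_{\ell q}\,\bar\ell\gamma^\mu\ell+C^{(3)}_{\ell q}(\bar\ell\gamma^\mu\tau^I\ell)\tau^I+C_{qe}\,\bar e\gamma^\mu e ,
$$

and $V_R$ is built in the same way from $Q_{eu},Q_{ed},Q_{\ell u},Q_{\ell d}$. The matrix $M$ is $-(\tilde HY_u^\dagger,\,HY_d^\dagger)$ plus the sources from $Q_{\ell edq}$ and $Q^{(1)}_{\ell equ}$. The source $\mathcal T$ comes from $Q^{(3)}_{\ell equ}$ and satisfies $\sigma^{\mu\nu}\mathcal T_{\mu\nu}P_L=0$. Operators with right-handed neutrinos only add terms to these sources.

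We regularize as in Refs. [3, 4], with $D=4-2\epsilon$. Each Weyl fermion has a sterile partner, and all fermion vertices are four-dimensional. Global symmetries and four-dimensional Fierz identities are therefore exact.

As in Ref. [4], we use the background Feynman gauge [17] and restore background gauge invariance. External fields are four-dimensional. Poles are subtracted in $\overline{\rm MS}$, and finite counterterms are four-dimensional.

The only finite one-loop QCD counterterm with two quarks that enters is

$$
\delta\mathcal L=-\frac{g_3^2}{16\pi^2}\,\bar\psi\,T^a\gamma^\mu(\mathcal A_\mu-V_\mu)T^a\psi .\tag{2.2}
$$

It is derived in Sec. 2.4. As in Ref. [3], there is no finite four-fermion counterterm.

It is easier to compute with $\mathcal A$ in place of $\mathcal A-V$ in Eq. (2.2), since $V$ then behaves as a gauge field. We call this the *auxiliary scheme*. The substitution

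$$
V\to(1+\kappa)V,\qquad \kappa=\frac{g_3^2C_F}{16\pi^2},\tag{2.3}
$$

converts its results to the scheme of Eq. (2.2).

### 2.2 Two-loop topologies

A dimension-6 counterterm with four fermions has no room for a derivative or a gauge field. Global symmetry then makes it gauge invariant. Hence only Green's functions with at most two fermions matter, and baryon-number-violating operators need no restoration.

Leptons do not couple to gluons. The lepton legs of a semileptonic operator $C(\bar\ell\Gamma\ell)(\bar q\Gamma'q)$ are therefore either both external or closed into a loop.

If they are closed, the diagram is a product $J_\ell J_q$ of two one-loop factors with independent loop momenta. Let $j_\ell$ and $j_q$ be their counterterms. The one-loop counterterm diagrams add $j_\ell J_q+J_\ell j_q$. The two-loop counterterm $j_\ell j_q$ then completes the sum to $(J_\ell+j_\ell)(J_q+j_q)$, which is finite and invariant.

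If $J_q$ is the gluon correction to the quark vertex, $j_q$ is a pure pole and no finite counterterm arises. If $J_q$ is a closed loop, the finite part is

$$
\mathcal L_{\rm fact}=C\,j^{\rm fin}[\bar\ell\Gamma\ell]\;j^{\rm fin}[\bar q\Gamma'q].\tag{2.4}
$$

Here $j^{\rm fin}$ is the coefficient of the corresponding source in the finite one-loop counterterm. Summed over Wick pairings, Eq. (2.4) holds for every four-fermion operator. For leptonic operators it is the whole answer.

There remains the quark loop with one internal gluon, in the background of Eq. (2.1).

### 2.3 The symmetry-breaking part of the propagator

We now work in Euclidean space. A momentum has a four-dimensional part $k$ and an evanescent part $\hat k$, with $K^2=k^2+\hat k^2$. In Dirac strings we omit slashes, so $kVk$ is a product of three slashed vectors. Scalar products carry a dot.

Each local term below contains four factors, each a vector or a chirality-flipping source. The four factors of $i$ from the Wick rotation therefore cancel. The Euclidean density $\mathcal W$ that must be removed from the effective action, read with Minkowski contractions, is the counterterm Lagrangian.

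Let $P=p+B$ be a covariant momentum, and let $X$ collect all sources not included in $B$. Integrating out the sterile partner gives the physical propagator

$$
S=\big[P+X+\hat k^2(P-B)^{-1}\big]^{-1}=S_B-S_BXS_B+\dots\tag{2.5}
$$

Define the covariant operators $\mathcal R=(PP+\hat k^2)^{-1}$ and $S_c=P\mathcal R$. We have $S_B=(1-\mathcal RBP)^{-1}\mathcal R(P-B)$. Expanding and using $PP\mathcal R=1-\hat k^2\mathcal R$ gives

$$
S_B=S_c-\hat k^2\,\mathcal R\sum_{n\ge0}(BS_c)^nB\,\mathcal R .\tag{2.6}
$$

We call a term *marked* if it contains an explicit $B$. Only marked terms break gauge invariance, and each marked propagator carries a factor $\hat k^2$.

The two-loop diagram is

$$
\Gamma_2=\frac{g_3^2}{2}\int_x\int_{k,l}\Delta^{ab}_{\mu\nu}(k-l)\,{\rm tr}\big[S(k)\gamma_\mu T^aS(l)\gamma_\nu T^b\big],\tag{2.7}
$$

where $\Delta$ is the gluon propagator and all propagators are covariant Wigner transforms [18]. At large momentum $S=\sum_nS_n$. The *weight* $n$ counts background fields and their derivatives, and $S_n$ is homogeneous of degree $-1-n$.

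App. A shows that, after one-loop subtractions and up to invariant terms, the marked part of $\Gamma_2$ is a local functional of weight four. When the gluon background has no field strength, its density is

$$
\int_{K>1}{\rm tr}\Big[S_4\Sigma_0^R+S_3\Sigma_1^R+\tfrac12S_2\Sigma_2\Big]_{\rm marked},\qquad
\Sigma_n=g_3^2\int_l\frac{\gamma_\mu T^aS_n(l)\gamma_\mu T^a}{(K-L)^2}.\tag{2.8}
$$

The superscript $R$ means that the one-loop counterterm has been subtracted.

We fix the coefficients of this local functional by evaluating it on simple backgrounds. Take $B$ constant and diagonal, and remove it from $P$ by a gauge transformation. At $K^2=1$, set $u=\hat k^2$ and $t=k^2=1-u$. Eq. (2.6) becomes

$$
S_B=k-u\,(B+BkB+BkBkB+\dots).\tag{2.9}
$$

The marked terms then give the dependence of $\mathcal W$ on $B$ at fixed covariant momenta of the sources.

### 2.4 Reduction to one-dimensional integrals

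In units of $(K^2)^{-\epsilon}/16\pi^2$, Feynman parameters give

$$
\int_l\frac{l_\alpha}{L^2(K-L)^2}=\frac{\beta k_\alpha}{2\epsilon},\qquad
\int_l\frac{l_\alpha l_\beta}{L^4(K-L)^2}=\beta\Big[\frac{\delta_{\alpha\beta}}{4\epsilon}+\frac{k_\alpha k_\beta}{2K^2}\Big],
$$

with $\beta=1+2\epsilon+O(\epsilon^2)$. These hold for evanescent indices too.

Write $\gamma_\mu X\gamma_\mu=\lambda X$, so that $\lambda=4,-2,0$ for a scalar, vector or tensor. Chiral projectors are kept at the right end of each string. Then

$$
\Sigma_0+\Sigma_1=-\kappa\beta(K^2)^{-\epsilon}\Big[\frac{k+\lambda^2X/4}{\epsilon}+\frac\lambda2\frac{kXk}{K^2}+\frac{k^2}{K^2}B\Big].\tag{2.10}
$$

For coloured $B$, replace $C_FB$ by $T^aBT^a$. At $\hat k=0$ the last term is local, and Eq. (2.2) cancels it.

The remaining integral is done by first averaging over the direction of $k$, an operation denoted $\langle\cdot\rangle$. It uses $\langle k_\mu k_\nu\rangle=t\delta_{\mu\nu}/4$ and $\langle k_\mu k_\nu k_\rho k_\sigma\rangle=t^2(\delta\delta+\delta\delta+\delta\delta)/24$. What is left is a polynomial $h(u)$. Up to relative order $\epsilon^2$,

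$$
16\pi^2\int_{K>1}\frac{h(u)}{(K^2)^{2+j\epsilon}}=-\frac1{j+1}\int_0^1du\,u^{-1-\epsilon}\,t\,h(u).\tag{2.11}
$$

For $h(0)=0$ we abbreviate $[\![h]\!]=\int_0^1du\,t\,h/u$.

Define the marked weight-four averages

$$
h_P=\big\langle{\rm tr}\,S\,(k+\tfrac{\lambda^2}4X)\big\rangle,\quad
h_X=\big\langle{\rm tr}\,S\,\tfrac\lambda2kXk\big\rangle,\quad
h_V=\langle{\rm tr}\,SV\rangle,\quad
h_B=\langle{\rm tr}\,SB\rangle ,
$$

where $V$ denotes the vector part of $X$.

The last term of Eq. (2.8) has no subdivergence. Since $1/K^2$ is the Green's function of the four-dimensional Laplacian, convolution with it multiplies a spherical harmonic of order $j$ in $S_2$ by $4K^2/[16\pi^2(j+1)^2]$. This is the usual Gegenbauer rule [19].

Split $S_2$ into a marked part $S^m$ and unmarked parts $S^{\rm lin}$ and $S^{\rm cub}$, linear and cubic in $k$. The part $S^m$ is $u$ times a linear function, so it has $j=3$. The part $S^{\rm lin}$ has $j=1$.

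A cubic $F$ with $j=1$ component $F_1$ is mapped to $F/4+3F_1/4$. Averaging against a linear function replaces $F$ by $tF_1$. With $(F,F')=\langle{\rm tr}\,\gamma_\mu F\gamma_\mu F'\rangle$, we therefore need

$$
h_2=\tfrac14(S^m,S^m)+2(S^m,S^{\rm lin})+\frac{t+3}{2t}(S^m,S^{\rm cub}).
$$

Insert Eq. (2.10) in Eq. (2.8). Apply Eq. (2.11) with $j=1$ to the two-loop terms and with $j=0$ to the counterterm diagrams. In units of $\kappa/16\pi^2$, the auxiliary scheme gives

$$
\boxed{\;\mathcal W_2=-\Phi_P[h_P]-\Phi_B[h_B]-\big[\!\big[h_V-\tfrac12h_X+\tfrac14h_2\big]\!\big]\;}\tag{2.12}
$$

The linear maps are

$$
\Phi_P[h]=\Big[\!\Big[h\Big(\frac1{2\epsilon}-1-\frac12\ln u\Big)\Big]\!\Big],\qquad
\Phi_B[t^n]=-\frac1{2\epsilon}+1+\frac{H_{n+2}}2-H_{n+1},
$$

with $H_n$ the harmonic numbers. The values we need are

$$
\Phi_P[u]=\frac1{4\epsilon}-\frac18,\qquad \Phi_P[ut]=\frac1{6\epsilon}-\frac1{36},\qquad
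\Phi_B[1,\,t,\,t^2]=-\frac1{2\epsilon}+\Big(\frac34,\ \frac5{12},\ \frac5{24}\Big).
$$

Let $\ell(u)$ be the averaged, marked, weight-four part of $\sum_n(-1)^n{\rm tr}(S_BX)^n/n$. The one-loop density is $-[\![\ell]\!]/16\pi^2$.

If there are $n_V$ vector sources, then $h_V=-n_V\ell$. For constant sources, tracing $SS^{-1}=1$ also gives

$$
h_P=u(t\ell'-2\ell)+\sum_{\rm sources}\Big(1-\frac{\lambda^2}4\Big)\ell,\qquad
\Phi_P[u(t\ell'-2\ell)]=\tfrac12[\![t\ell]\!].\tag{2.13}
$$

The last equality follows by integration by parts.

## 3 Green's functions and counterterms

For a colour matrix $F$ with traceless part $F_8$,

$$
T^aFT^a=C_FF-\tfrac12C_AF_8 .\tag{3.1}
$$

The $C_F$ part of Eq. (2.7) is a single trace over flavour and colour. We write it as $\sum_{i=1}^{10}c_iO_i$, in the basis established in App. B. The $C_A$ part requires external gluons and is treated in Sec. 3.3.

From now on $f_{\mu\nu}=[P_\mu,P_\nu]$. In Minkowski space $P_\mu=i\partial_\mu+\mathcal A_\mu$ and $f_{\mu\nu}=iF_{\mu\nu}$.

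### 3.1 No scalars

The candidates, each summed over both chiralities, are

$$
\begin{aligned}
O_1&={\rm tr}\,(\partial\cdot\mathcal A)^2, & O_2&=-{\rm tr}\,f_{\mu\nu}[\mathcal A^\mu,\mathcal A^\nu],\\
O_3&={\rm tr}\,\mathcal A_\mu\mathcal A^\mu\mathcal A_\nu\mathcal A^\nu, & O_4&={\rm tr}\,\mathcal A_\mu\mathcal A_\nu\mathcal A^\mu\mathcal A^\nu .
\end{aligned}\tag{3.2}
$$

#### 3.1.1 Amplitudes

Take two flavours of equal chirality, with $B={\rm diag}(a,b)$ and off-diagonal sources $X_{12}=V$, $X_{21}=V'$. Define

$$
\begin{aligned}
I_1&=(a^2+b^2)\,V\!\cdot\!V', & I_2&=(a\!\cdot\!V)(a\!\cdot\!V')+(b\!\cdot\!V)(b\!\cdot\!V'),\\
I_3&=(a\!\cdot\!V)(b\!\cdot\!V')+(a\!\cdot\!V')(b\!\cdot\!V), & I_4&=(a\!\cdot\!b)\,V\!\cdot\!V'.
\end{aligned}
$$

The Weyl trace is $E={\rm tr}[aVbV']=2I_3-2I_4+E_-$, where $E_-$ is its parity-odd part.

In *background 1* the sources have zero covariant momentum. App. C works through this case.

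In *background 2* we set $b=0$, give $V$ the covariant momentum $Q$, and keep the terms linear in both $a$ and $Q$. In this background $Q$ replaces $b$ in $I_3$, $I_4$ and $E$. With $s=k/K^2$, the blocks of the propagator are

$$
\begin{aligned}
S_{11}&=S_a(k)V s(k-Q)V'S_a(k), & S_{12}&=-S_a(k+\tfrac Q2)V s(k-\tfrac Q2),\\
S_{22}&=s(k)V'S_a(k+Q)V s(k), & S_{21}&=-s(k-\tfrac Q2)V'S_a(k+\tfrac Q2).
\end{aligned}
$$

They are expanded using $s(k+Q)=k+Q-2(k\cdot Q)k$ and $S_a(k+Q)=s(k+Q)-ua+4u(k\cdot Q)a$. Here $\ell=-\tfrac12\langle{\rm tr}\,SX\rangle$, and Eq. (2.13) is replaced by $h_P=2utE-2\ell$. The other averages are given in Tab. 1.

| | background 1 | background 2 |
|---|---|---|
| $\ell$ | $u^2E-2utI_2$ | $\frac14u(2+t)E$ |
| $h_X$ | $2ut^2I_1-u^2tE$ | $ut^2(I_4-\frac12E_-)-\frac12utE$ |
| $h_B$ | $ut(2I_1+E)$ | $\frac12tE-\frac16t^2(2I_3+2I_4+3E_-)$ |
| $h_2$ | $\frac23ut(t+3)(I_1-I_2)-2u^2t(I_2+2I_4-E_-)$ | $4ut(I_3-2I_4+E_-)$ |

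*Table 1: Angular averages with two vector sources.*

Eq. (2.12) gives

$$
\mathcal W_2^{[1]}=-\frac38I_1-\frac56I_2+\frac1{12}I_3,\qquad
\mathcal W_2^{[2]}=\Big(\frac1{3\epsilon}+\frac{23}{72}\Big)I_3+\Big(\frac5{18}-\frac2{3\epsilon}\Big)I_4 .\tag{3.3}
$$

In both cases $E_-$ cancels. It survives at one loop, where it represents the chiral anomaly.

#### 3.1.2 Counterterms

On the same backgrounds, $\sum c_iO_i$ evaluates to

$$
\begin{aligned}
[1]:&\quad 2c_3I_1+2(c_1+c_3+2c_4)I_2+2(c_3-c_1)I_3+4c_4I_4,\\
[2]:&\quad -2(c_1+c_2)I_3+4c_2I_4 .
\end{aligned}\tag{3.4}
$$

Comparison with Eq. (3.3) gives six equations for four unknowns. They are consistent, and their solution is in Tab. 3.

### 3.2 One and two scalars

Write $[P,M]=P_LM-MP_R$ and $[\mathcal A,M]=\mathcal A_LM-M\mathcal A_R$, where $P_{L,R}$ here denote the covariant momenta of the two chiralities. The candidates are

$$
\begin{aligned}
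O_5&={\rm tr}\,(\mathcal A_L^2MM^\dagger+\mathcal A_R^2M^\dagger M),\\
O_6&={\rm tr}\,\mathcal A_{L\mu}M\mathcal A_R^\mu M^\dagger,\\
O_7&=\tfrac12{\rm tr}\,[P_\mu,M][\mathcal A^\mu,M]^\dagger+{\rm h.c.},\\
O_8&=8i\,{\rm tr}\,\mathcal T^{\mu\nu}\mathcal A_{R\nu}M^\dagger\mathcal A_{L\mu}+{\rm h.c.},\\
O_9&=8i\,{\rm tr}\,\mathcal T^{\mu\nu}\big([P_\mu,M^\dagger]\mathcal A_{L\nu}+\mathcal A_{R\nu}[P_\mu,M^\dagger]\big)+{\rm h.c.},\\
O_{10}&=8i\,{\rm tr}\,\mathcal T^{\mu\nu}\big(M^\dagger\mathcal A_{L\mu}\mathcal A_{L\nu}+\mathcal A_{R\mu}\mathcal A_{R\nu}M^\dagger\big)+{\rm h.c.}
\end{aligned}\tag{3.5}
$$

The terms linear in $V$ contain two Higgs fields. Those linear in a scalar or tensor source contain one.

#### 3.2.1 Amplitudes

Take a left-handed flavour with $B=a$ and a right-handed one with $B=b$. They are connected by constant sources $X$ and $X'$, where $X'$ is a unit scalar. In *background 3*, $X$ is also a unit scalar. In *background 4* it is the tensor.

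Let $\tau(p,q)={\rm tr}[pXq]$. This equals $2p\cdot q$ for the scalar and $8i\mathcal T^{\mu\nu}p_\mu q_\nu$ for the tensor. Also set $y=a^2+b^2$ and $z=a\cdot b$.

*Backgrounds 5 and 6* add to backgrounds 3 and 4 a second left-handed flavour with $B=a'$, and a constant source $V$. The loop is now $-{\rm tr}[S_aVS_{a'}XS_bX']$. Define

$$
\tau_1=\tau(a,V),\qquad\tau_2=\tau(a',V),\qquad\tau_3=\tau(b,V),\qquad\rho=\tfrac12(\tau_1+\tau_2)-\tau_3 .
$$

Inserting Eq. (2.9) gives Tab. 2.

| | $\ell$ | $h_X$ | $h_B$ | $h_2$ |
|---|---|---|---|---|
| 3 | $uty+2u^2z$ | $-4t\ell$ | $-2ut(2y-z)$ | $u^2t(y+2z)-ut(t+3)y$ |
| 4 | $u^2\tau(a,b)$ | $-2t\ell$ | $ut\,\tau(a,b)$ | $u^2t\,\tau(a,b)$ |
| 5 | $ut(\tau_1+\tau_2-\frac12\tau_3)$ | $-4t\ell-ut^2\rho$ | $t^2\rho$ | $-ut(t+3)\rho$ |
| 6 | $ut(\tau_2+\frac12\tau_3)$ | $-2t\ell+\frac12ut^2(\tau_1-\tau_2-2\tau_3)$ | $\frac12t^2(\tau_2-\tau_1)$ | $\frac12ut(t+3)(\tau_1+3\tau_2)$ |

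*Table 2: Angular averages with chirality-flipping sources.*

Eqs. (2.12) and (2.13) then give

$$
\begin{aligned}
\mathcal W_2^{[3]}&=\Big(\frac1\epsilon+\frac13\Big)y+\Big(\frac1\epsilon-\frac{49}{24}\Big)z,\\
\mathcal W_2^{[4]}&=\Big(\frac1{6\epsilon}-\frac{79}{144}\Big)\tau(a,b),\\
\mathcal W_2^{[5]}&=\Big(\frac5{4\epsilon}-\frac{15}{32}\Big)(\tau_1+\tau_2)+\Big(\frac14-\frac1\epsilon\Big)\tau_3,\\
\mathcal W_2^{[6]}&=\Big(\frac1{96}-\frac1{4\epsilon}\Big)\tau_1+\Big(\frac7{12\epsilon}-\frac{211}{288}\Big)\tau_2+\Big(\frac1{6\epsilon}-\frac{25}{144}\Big)\tau_3 .
\end{aligned}\tag{3.6}
$$

#### 3.2.2 Counterterms

The operators of Eq. (3.5) evaluate to

$$
\begin{aligned}
[3]:&\quad c_5y+c_6z,\\
[4]:&\quad c_8\,\tau(a,b),\\
[5]:&\quad \tfrac14(2c_5+c_7)(\tau_1+\tau_2)+\tfrac12(c_6-c_7)\tau_3,\\
[6]:&\quad c_{10}\tau_1+(c_9-c_{10})\tau_2+(c_9-c_8)\tau_3 .
\end{aligned}\tag{3.7}
$$

These are eight equations for six unknowns, and they are again consistent. Replacing $\mathcal W_2$ by $-[\![\ell]\!]$ in all six backgrounds gives the one-loop coefficients, which Tab. 3 also lists.

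### 3.3 External gluons

We now express densities in units of $g_3^2/(16\pi^2)^2$.

#### 3.3.1 Parity-even terms

Take $B=A+G$ constant and diagonal, with no other source. The two quark lines carry colours $i$ and $j$. We find $h_P=0$, $h_B=utB_i^2(B_i\cdot B_j)$ and $h_2=-u^2t(B_i\cdot B_j)^2$. The density is

$$
\sum_{a,i,j}|T^a_{ij}|^2\Big[-\frac5{24}B_i^2(B_i\cdot B_j)+\frac1{48}(B_i\cdot B_j)^2\Big].\tag{3.8}
$$

For $B_i=B_j$ this confirms $c_3+c_4=-3/16$. By Eq. (3.1), the coefficient of $C_A$ is

$$
{\rm tr}\Big[\frac5{48}B^2(B\cdot G)-\frac1{96}(B_\mu B_\nu)_8(B_\mu B_\nu)_8\Big].
$$

For the scalar term, set $a=b=G$ in background 3. Only $h_B$ and the term $u^2t(y+2z)$ of $h_2$ have one gluon field on each quark line. They contribute $-\tfrac12(\tfrac54-\tfrac1{12})G^2$.

Keeping the terms that can contain a lepton source, we obtain

$$
\mathcal W_A^+=\sum_\chi{\rm tr}\Big[\frac1{12}A_\chi^2G^2+\frac3{16}(A_\chi\!\cdot\!G)^2+\frac{13}{48}(A_\chi\!\cdot\!G)G^2\Big]-\frac7{12}{\rm tr}\,MM^\dagger G^2 .\tag{3.9}
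$$

#### 3.3.2 Parity-odd terms

Let $f=\frac12\gamma_\mu\gamma_\nu f_{\mu\nu}$. Denote the parity-odd parts of ${\rm tr}[\{f,\mathcal A\}V]$ and ${\rm tr}[\mathcal A\mathcal A\mathcal AV]$, summed over chiralities, by $\Omega_1$ and $\Omega_2$. In Minkowski space, with $\varepsilon^{0123}=1$ and the upper sign for $\chi=R$,

$$
\Omega_1[\mathcal A]=\sum_\chi\pm\,\varepsilon^{\mu\nu\rho\sigma}{\rm tr}\,\{F_{\mu\nu},\mathcal A_\rho\}V_\sigma,\qquad
\Omega_2[\mathcal A]=\sum_\chi\mp\,2i\,\varepsilon^{\mu\nu\rho\sigma}{\rm tr}\,\mathcal A_\mu\mathcal A_\nu\mathcal A_\rho V_\sigma .
$$

Now take $B=\mathcal A$ arbitrary. In Eq. (2.6) use $\mathcal R=K^{-2}-fK^{-4}+\dots$ and the product rule for Wigner transforms,

$$
F\star F'=FF'+\tfrac12\big(\partial_{k_\mu}F\,[P_\mu,F']-[P_\mu,F]\,\partial_{k_\mu}F'\big)+\dots
$$

The terms $n=0,1,2$ give the part of $\langle S_3\rangle$ with three antisymmetrized Dirac matrices:

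$$
u\{f,B\}-\frac u4(2-t)\{d,B\}+\frac{ut}2BBB=\frac u4(2+t)\{f,B\}-u^2BBB .\tag{3.10}
$$

Here $d$ is the antisymmetrized part of $\gamma_\mu\gamma_\nu[P_\mu,B_\nu]$. It equals that of $f+BB$, because the components of $P-B$ commute.

At one loop, Eq. (3.10) gives $[\![\langle{\rm tr}\,S_3V\rangle]\!]=\Omega_1/3-\Omega_2/6$. This is the Bardeen–Zumino current [20]. At two loops the $C_F$ part vanishes by App. B, and the $C_A$ part has two contributions.

*Quark lines.* In ${\rm tr}[S_3T^aBT^a]$, the term that is not a single trace is $\frac12C_A{\rm tr}[S_3A]$. Applying $-\Phi_B$ to Eq. (3.10) gives

$$
C_A\Big(-\frac7{64}\Omega_1[G]+\frac1{16}\Omega_2[G]\Big).
$$

The term $S_2\Sigma_2$ does not contribute. In it $V$ enters through $VkG+GkV$, which is symmetric in $V$ and $G$.

*Gluon line.* The weight-two term of the gluon propagator is $-2f_{\mu\nu}/K^4$, with $f$ in the adjoint representation. By the same symmetry argument, it contributes only with $S_1=-\hat k^2B/K^4$ on both quark lines.

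For a diagonal gluon background with colour weights $w_i$, we have $B_i=V+w_iG$. The Dirac trace is then $2(w_i-w_j)^2$ times the $\Omega_1$ of a unit weight. The colour sum is $\sum|T^a_{ij}|^2(w_i-w_j)^2=C_A\sum w_i^2$. This cancels against the factor $\frac12$ in Eq. (2.7) to leave $C_A\Omega_1[G]$.

With gluon momentum $K$, the quark subintegral is

$$
16\pi^2\int_l\frac{\hat l^2(\hat l-\hat k)^2}{L^4(L-K)^4}=(K^2)^{-\epsilon}\Big[-\frac16\Big(1+\frac{2\epsilon}3\Big)-\frac u3+\frac{u^2}6+O(\epsilon u,\epsilon^2)\Big].\tag{3.11}
$$

Its counterterm is $+1/6$. Eq. (2.11) turns the subtracted integral into $\frac1{12\epsilon}+\frac7{72}$. Adding the two contributions gives

$$
\mathcal W_A^-=\Big(\frac1{12\epsilon}-\frac7{576}\Big)\Omega_1[G]+\frac1{16}\Omega_2[G].\tag{3.12}
$$

### 3.4 Discussion

The one-loop counterterm is $\mathcal W_1/16\pi^2$, with

$$
\mathcal W_1=\sum_ic_i^{(1)}O_i+\tfrac13\Omega_1[\mathcal A]-\tfrac16\Omega_2[\mathcal A].
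$$

Let $\mathcal W_1|_V$ be its part linear in $V$. Eq. (2.3) converts our results to the scheme of Eq. (2.2). Background gauge invariance is restored at two loops by the terms linear in the Wilson coefficients of

$$
\boxed{\;\mathcal L^{(2)}=\mathcal L_{\rm fact}+\frac{g_3^2}{(16\pi^2)^2}\Big[C_F\Big(\sum_{i=1}^{10}c_i^{(2)}O_i+\mathcal W_1|_V\Big)+C_A\big(\mathcal W_A^++\mathcal W_A^-\big)\Big]\;}\tag{3.13}
$$

The finite counterterm is the $\epsilon^0$ part. The poles shown are the gauge-variant poles of the non-factorizable diagram, which $\overline{\rm MS}$ removes together with the invariant ones.

| $i$ | $c_i^{(1)}$ | $c_i^{(2)}$ | finite total for terms linear in $V$ |
|---|---|---|---|
| 1 | $1/6$ | $-11/48$ | $-1/16$ |
| 2 | $1/6$ | $-1/(6\epsilon)+5/72$ | $17/72$ |
| 3 | $0$ | $-3/16$ | $-3/16$ |
| 4 | $1/12$ | $0$ | $1/12$ |
| 5 | $-1/3$ | $1/\epsilon+1/3$ | $0$ |
| 6 | $-1/3$ | $1/\epsilon-49/24$ | $-19/8$ |
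| 7 | $-2/3$ | $3/\epsilon-61/24$ | $-77/24$ |
| 8 | $-1/6$ | $1/(6\epsilon)-79/144$ | – |
| 9 | $-1/3$ | $1/(3\epsilon)-13/18$ | – |
| 10 | $0$ | $-1/(4\epsilon)+1/96$ | – |

*Table 3: Counterterm coefficients. The last column is the finite part of $c_i^{(1)}+c_i^{(2)}$. Scalar and tensor operators use $c_i^{(2)}$ alone.*

As an example, consider $Q_{eu}$. Set $j^\mu=C^{eu}_{prss}\bar e_p\gamma^\mu e_r$ and $\kappa_A=g_3^2C_A/16\pi^2$. Let $A_\mu$ be the hypercharge field multiplied by $g_1y_u$. Through two loops,

$$
\begin{aligned}
16\pi^2\mathcal L_{\rm fct}\supset{}&\frac{N_c}3j^\mu\Big[-\Big(1-\frac38\kappa\Big)\partial_\mu\partial\!\cdot\!A+\Big(1-\frac54\kappa\Big)A^2A_\mu\Big]
+\frac{4N_c}3(1+\kappa)\,\varepsilon^{\mu\nu\rho\sigma}(\partial_\mu A_\nu)A_\rho j_\sigma\\
&+\varepsilon^{\mu\nu\rho\sigma}j_\sigma\,{\rm tr}\Big[\Big(\frac23(1+\kappa)-\frac7{288}\kappa_A\Big)F_{\mu\nu}G_\rho+i\Big(\frac13(1+\kappa)-\frac18\kappa_A\Big)G_\mu G_\nu G_\rho\Big].
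\end{aligned}
$$

**Internal checks.** Eqs. (3.4) and (3.7) contain four more equations than unknowns, and Eq. (3.8) supplies a fifth. The two cancellations of $E_-$ are required by the Adler–Bardeen theorem.

The $C_A$ terms can also be computed with $V$ placed in $X$ instead of $B$. The terms with colour fields on both quark lines are then:

- for $x={\rm tr}\,G^2(G\cdot V)$: $h_B=(4ut-2u^2)x$ and $h_2=-2u^2t\,x$;
- in the parity-odd sector: $h_B=\frac{ut}4(2\Omega_2-\Omega_1)$ and $h_2=u^2t\,\Omega_2-2ut\,\Omega_1$.

Eq. (2.12), multiplied by $-\frac12$, reproduces $13/48$, $-7/64$ and $1/16$. We have no independent check of Eq. (3.11).

**Comparison with earlier work.** At one loop we compared with the terms $\mathcal Q_1$, $\mathcal Q_2$, $\mathcal Q_5$, $T_h$, $T_g^{11}$, $T_{h1}$ and $T^{(1)}_{h^\dagger h}$ of Ref. [3], and with its combination $\mathcal Q_4-\mathcal Q_{10}/24$. They agree up to invariant operators.

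At two loops, the Abelian limit of $\sum c_i^{(2)}O_i$ is equivalent to $\frac{11}{48}A_\mu\partial^2A^\mu-\frac3{16}(A^2)^2$. Refs. [8, 9] put the one-loop counterterm in the kinetic term rather than the vertex. This rescales $\hat k^2$, which has no effect because $[\![u(t\ell'-2\ell)]\!]=0$.

The coefficient $11/48$ is that of Ref. [8]. The quartic term corresponds to a ghost–three-photon breaking of magnitude $3/4$. This is the Feynman-gauge value in App. C of Ref. [9], which revised the earlier one.

**Four-quark operators.** Use Fierz identities to write such an operator in terms of products of colour-singlet bilinears, and take the external bosons to be colourless. The colour factor $N_cC_F$ arises only when one bilinear closes into a loop and the gluon does not connect the two bilinears. These are exactly the diagrams computed above, so Eq. (3.13) gives all terms proportional to $N_cC_F$. The other diagrams have colour factor $C_F$ or zero, and we have not computed them.

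## 4 Conclusions

We have extended the symmetry-restoring counterterms of four-fermion operators from one loop to two. With gluons as the only virtual bosons, the result is complete for leptonic and semileptonic operators. It consists of a product of one-loop counterterms, a rescaling of the vector sources, the ten coefficients of Tab. 3, and the gluonic terms of Eqs. (3.9) and (3.12).

The sources in Eq. (2.1) were arbitrary colourless fields. The same formula therefore gives the bosonic two-loop $O(\alpha_s)$ counterterms of the quark operators $\psi^2H^3$ and $\psi^2H^2D$, and of the electroweak quark dipoles.

Virtual electroweak and Higgs exchange remains open, as does the full colour dependence of four-quark operators. A three-loop calculation would also need the two-loop counterterms with quantum gluons and BRST sources, which we have not determined.

## A Locality of the marked terms

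We use one property of dimensional integration. As $D\to4$, a convergent integral tends to the four-dimensional integral at $\hat k=0$. A convergent integral with a factor $\hat k^2$ therefore vanishes. External momenta are taken to be non-exceptional.

Write each propagator from $y$ to $x$ as a Fourier integral, with straight Wilson lines from both ends to the midpoint. The Wilson lines cancel at the vertices, which gives Eq. (2.7). The gluon propagator is $\delta_{\mu\nu}/K^2$ at weight zero and has no term of weight one.

**Subdiagrams.** Consider a marked one-loop subdiagram with four-dimensional external momentum. Only its power-counting divergent terms survive, so it is a polynomial. For the quark self-energy this polynomial is cancelled by Eq. (2.2), taken in the auxiliary scheme.

For the gluon self-energy, add the actual one-loop counterterm to the polynomial. The sum is the difference between the renormalized self-energy and the one built from $S_c$. Both are invariant under the Standard Model background transformations. The sum is thus an invariant vertex, and the gluon loop containing it is invariant and can be dropped.

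Every subtracted marked subdiagram now vanishes at $D=4$, $\hat k=0$.

**The two-loop integral.** Split each of the three propagators into its terms of weight at most four, multiplied by $\theta(K^2-1)$, and a remainder. This does not alter the counterterms of subdiagrams, which depend only on the large-momentum expansion.

In a term containing a remainder, integrate first over the other two lines and subtract their counterterm. For a quark remainder, this subdiagram grows at most as $K\ln K$ while the remainder falls as $K^{-6}$. For a gluon remainder, the two behaviours are $K^2\ln K$ and $K^{-7}$. The last integral converges. It vanishes because either the remainder or the subdiagram is marked.

Products without a remainder and with total weight above four have no overall divergence. They vanish for the same reason.

At total weight four or less, at most one line fails to be integrable at zero momentum. It is either a quark of weight at least three or a gluon of weight at least two. We keep the step function on that line, or on a marked line if there is none. Removing the other two step functions changes the result only by terms of the remainder type.

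The subdiagram is now homogeneous. The last radial integral has a pole only at total weight four, and without a pole the marked factor again gives zero.

The surviving terms are polynomial in the backgrounds and their derivatives. They are Eq. (2.8) and the gluon-line term of Sec. 3.3.2. Removing them leaves diagrams built from covariant propagators, which are invariant. This proves that the counterterm exists and is given by these terms.

## B Candidate counterterms

By App. A, the density is a Lorentz-invariant polynomial of weight four with one flavour trace. It is invariant under constant flavour and colour transformations. It is also invariant under parity, which exchanges $L$ and $R$, and under reversal of the quark line. In the parity-even gauge sector, reversal acts as $\mathcal A\to-\mathcal A^T$. We work modulo total derivatives and invariant operators.

**Single traces of $\mathcal A$.** Reversal leaves two quadratic, one cubic and two quartic parity-even structures. Removing ${\rm tr}\,F^2$ leaves $O_1,\dots,O_4$.

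In the parity-odd sector, $\varepsilon\,{\rm tr}\,\partial\mathcal A\,\partial\mathcal A$ and $\varepsilon\,{\rm tr}\,\partial\mathcal A\,\mathcal A\mathcal A$ are total derivatives, and $\varepsilon\,{\rm tr}\,\mathcal A^4=0$. Hence there is no parity-odd $C_F$ term in the auxiliary scheme.

**Chirality-flipping sources.** These come in pairs. For $MM^\dagger$, reversal excludes $(\partial\cdot\mathcal A)MM^\dagger$, and parity reduces the remaining five structures to $O_5,O_6,O_7$.

For $\mathcal TM^\dagger$, a derivative on $\mathcal A$ can be traded for an invariant field strength and a commutator. Reversal then reduces the remaining five structures to $O_8,O_9,O_{10}$.

**Terms proportional to $C_A$.** These contain at least two gluon fields, since the sources are colourless. Reversal excludes the parity-even terms $VG\partial G$. The tensor source drops out because ${\rm tr}\,G_\mu G_\nu$ is symmetric.

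The remaining parity-even structures are those of Eq. (3.9), and commuting constant fields distinguish them. The parity-odd ones are $\Omega_1[G]$ and $\Omega_2[G]$.

## C Concrete example: background 1

By Eq. (2.9), the marked weight-four part of ${\rm tr}[S_aVS_bV']$ is

$$
-u\,{\rm tr}[akaVkV']-u\,{\rm tr}[kVbkbV']+u^2E .
$$

Since $\langle k\,aV\,k\rangle=t\,a\cdot V$, its average is $\ell=u^2E-2utI_2$.

The weight-three part of $S_{11}$ is $-u(aVkV'k+kVbV'k+kVkV'a)$. Use $\langle kVk\rangle=-tV/2$ and $\langle k\,VbV'k\rangle=-tV'bV/2$. The trace with $a$ then gives $ut(2a^2\,V\cdot V'+E/2)$. Adding $S_{22}$ gives $h_B=ut(2I_1+E)$.

The weight-three part of $S_{12}$ is $u\,akaVk+u\,kVbkb-u^2aVb$. Its trace with $-kV'k$ gives $ut^2I_1-u^2tE/2$. The block $S_{21}$ doubles this, which gives $h_X$.

At weight two the blocks are

$$
S_{11}=-u\,aka+kVkV'k,\qquad S_{12}=u(aVk+kVb),
$$

and similarly for $S_{22}$ and $S_{21}$. The $j=1$ component of the cubic term is $-\frac13(VV'k+V'kV+kVV')$. The diagonal blocks therefore give $\frac23ut(t+3)(I_1-I_2)$ in $h_2$. The off-diagonal blocks give $-2u^2t(I_2+2I_4-E_-)$.

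The five terms of Eq. (2.12) are

$$
\begin{aligned}
-\Phi_P[h_P]&=\tfrac14I_2-\tfrac1{24}E,\\
-\Phi_B[h_B]&=-\tfrac5{12}I_1-\tfrac5{24}E,\\
-[\![h_V]\!]&=-\tfrac43I_2+\tfrac13E,\\
\tfrac12[\![h_X]\!]&=\tfrac14I_1-\tfrac1{24}E,\\
-\tfrac14[\![h_2]\!]&=-\tfrac5{24}I_1+\tfrac14I_2+\tfrac1{12}I_4-\tfrac1{24}E_- .
\end{aligned}
$$

Their sum is the first expression in Eq. (3.3).

## References

1. L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974.
2. G. 't Hooft and M. Veltman, Nucl. Phys. B 44 (1972) 189; P. Breitenlohner and D. Maison, Commun. Math. Phys. 52 (1977) 11.
3. S. Ferrando Solera, S. Jäger and L. Vale Silva, arXiv:2602.03683.
4. J. Fuentes-Martín, A. Moreno-Sánchez and A. E. Thomsen, arXiv:2507.19589.
5. H. Bélusca-Maïto, A. Ilakovac, M. Mađor-Božinović and D. Stöckinger, arXiv:2004.14398; C. Cornella, F. Feruglio and L. Vecchi, arXiv:2205.10381.
6. P. Olgoso Ruiz and L. Vecchi, arXiv:2406.17013.
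7. P. Kühler, D. Stöckinger and M. Weißwange, arXiv:2611.00141.
8. H. Bélusca-Maïto, A. Ilakovac, P. Kühler, M. Mađor-Božinović and D. Stöckinger, arXiv:2109.11042.
9. D. Stöckinger and M. Weißwange, arXiv:2312.11291.
10. A. von Manteuffel, D. Stöckinger and M. Weißwange, arXiv:2506.12253.
11. P. Kühler and D. Stöckinger, arXiv:2504.06080.
12. L. Naterop and P. Stoffer, arXiv:2412.13251 and arXiv:2507.08926.
13. G. Bonneau, Nucl. Phys. B 167 (1980) 261 and B 171 (1980) 477.
14. S. L. Adler and W. A. Bardeen, Phys. Rev. 182 (1969) 1517.
15. I. Jack and H. Osborn, Nucl. Phys. B 207 (1982) 474.
16. B. Grzadkowski, M. Iskrzyński, M. Misiak and J. Rosiek, arXiv:1008.4884.
17. L. F. Abbott, Nucl. Phys. B 185 (1981) 189.
18. H.-T. Elze, M. Gyulassy and D. Vasak, Nucl. Phys. B 276 (1986) 706.
19. K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B 174 (1980) 345.
20. W. A. Bardeen and B. Zumino, Nucl. Phys. B 244 (1984) 421.
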